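\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}

\title[Local rigidity and Brouwer's theorem]{Local rigidity, coisotropic submanifolds, and Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Usher's theorem that a submanifold of a symplectic manifold is coisotropic exactly when all of its points are locally rigid, and hence of the Humili\`ere--Leclercq--Seyfaddini theorem on $C^0$-rigidity of coisotropic submanifolds. Both results depend on a lower bound for the Hofer energy needed to move an open set off a Lagrangian, which has previously been obtained from pseudoholomorphic curves, spectral invariants or sheaves. We derive the required bound from Brouwer's fixed point theorem and the error estimate for Euler's method.
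\end{abstract}

\maketitle

\section{Introduction, local rigidity and its invariance}\label{intro}

By the Eliashberg--Gromov theorem, a diffeomorphism that is a $C^0$-limit of symplectic diffeomorphisms is symplectic. Humili\`ere, Leclercq and Seyfaddini \cite{HLS} extended this to submanifolds: if a symplectic homeomorphism carries a coisotropic submanifold onto a smooth submanifold, then the image is coisotropic. Usher \cite{U2} explained their theorem by characterizing coisotropic submanifolds through a property, local rigidity, that makes sense for nonsmooth sets and is preserved by symplectic homeomorphisms.

This note proves Usher's characterization (Theorem \ref{main}), and with it the theorem of \cite{HLS} (Corollary \ref{hls} and Remark \ref{leaves}), without using any result from symplectic topology. Beyond calculus and the basic theory of ordinary differential equations, we need only the theorems of Darboux and Brouwer. The new part is Section \ref{action}, which can be read independently of the rest. The other arguments are shortened versions of known ones, included so that the proof is complete.

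Manifolds have no boundary, and submanifolds are embedded but need not be closed as subsets. We ignore the trivial case of an ambient manifold of dimension zero. A \emph{Hamiltonian on} a symplectic manifold $(W,\omega)$ is a compactly supported smooth function $H\co[0,1]\times W\to\R$. We write $H_t=H(t,\cdot)$, define $X_{H_t}$ by $\omega(X_{H_t},\cdot)=dH_t$, denote the resulting flow by $\phi_H^t$, and put
\[
\|H\|=\int_0^1\Big(\max_W H_t-\min_W H_t\Big)\,dt .
\]
On $\R^{2n}=\R^n\times\R^n$ we use coordinates $(x,y)$ and the form $\sum_i dx^i\wedge dy^i$, so that $X_h=(\partial_yh,-\partial_xh)$. If $W$ is open in a symplectic manifold $M$, if $K\subset W$ is compact and if $N\subset M$, let
\[
e_W(K,N)=\inf\big\{\|H\| \;\big|\; H\text{ is a Hamiltonian on }W,\ \phi_H^1(K)\cap N=\varnothing\big\},
\]
with $\inf\varnothing=\infty$.

\begin{dfn}[{\cite[Definition 1.1]{U2}}]\label{rigid}
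A point $p$ of a locally closed set $N\subset M$ is \textbf{locally rigid with respect to $N$} if it has an open neighborhood $W$ such that $N\cap W$ is closed in $W$ and $e_W(K,N)>0$ for every compact neighborhood $K\subset W$ of $p$.
\end{dfn}

\begin{remark}\label{shrink}
In \cite{U2} the set $K$ ranges over the closures of all neighborhoods of $p$ in $W$. This gives the same notion, because the energy is monotone in $K$. Note also that extending a Hamiltonian by zero from a noncompact open set does not change its norm. Hence the set $W$ in Definition \ref{rigid} may be replaced by any smaller open coordinate ball around $p$.
\end{remark}

We call a homeomorphism $\psi\co M\to M'$ between symplectic manifolds \emph{symplectic} if every point of $M$ has a neighborhood on which $\psi$ is a uniform limit of symplectic embeddings. This includes the symplectic homeomorphisms of both \cite{HLS} and \cite{U2}. The next statement, and the conjugation argument behind it, come from \cite[Proposition 1.4]{U2}.

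\begin{prop}\label{invariance}
Let $\psi\co M\to M'$ be a symplectic homeomorphism. If $p$ is locally rigid with respect to a locally closed set $N\subset M$, then $\psi(p)$ is locally rigid with respect to $\psi(N)$.
\end{prop}

\begin{proof}
Take $W$ in Definition \ref{rigid} to be a ball so small that $\overline W$ and $N\cap\overline W$ are compact and $\psi$ is a uniform limit of symplectic embeddings $\psi_j$ near $\overline W$. It suffices to show that $e_{\psi(W)}(\psi(K),\psi(N))\geq e_W(K,N)$ for every compact $K\subset W$.

Let $H$ be a Hamiltonian on $\psi(W)$ with $\phi_H^1(\psi(K))\cap\psi(N)=\varnothing$. Extend it by zero, and let $S\subset\psi(W)$ be a compact set containing the support of every $H_t$. For large $j$ we have
\[
\psi_j(\partial W)\cap S=\varnothing
\qquad\text{and}\qquad
\phi_H^1(\psi_j(K))\cap\psi_j(N\cap\overline W)=\varnothing,
\]
since with $\psi$ in place of $\psi_j$ these are pairs of disjoint compact sets. By the first condition, $G_t=H_t\circ\psi_j|_W$ defines a compactly supported Hamiltonian on $W$. As $\psi_j$ is symplectic, $\psi_j\circ\phi_G^1=\phi_H^1\circ\psi_j$ on $W$, so the second condition gives $\phi_G^1(K)\cap N=\varnothing$. Thus $e_W(K,N)\leq\|G\|\leq\|H\|$.
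\end{proof}

\section{Coisotropic submanifolds and locally rigid points}

Recall that a submanifold $N$ is coisotropic if, for each $p\in N$, the space $T_pN$ contains its $\omega$-orthogonal complement $(T_pN)^\omega$. Our goal is the following.

\begin{theorem}[{\cite[Theorem 2.1]{U2}}]\label{main}
A smooth submanifold $N$ of a symplectic manifold $(M,\omega)$ is coisotropic if and only if each of its points is locally rigid with respect to $N$.
\end{theorem}

\begin{cor}[\cite{HLS}]\label{hls}
If a symplectic homeomorphism $\psi$ maps a coisotropic submanifold $N$ onto a smooth submanifold, then $\psi(N)$ is coisotropic.
\end{cor}

\begin{proof}[Proof of Corollary \ref{hls} from Theorem \ref{main}]
Apply Theorem \ref{main} to $N$, then Proposition \ref{invariance}, then Theorem \ref{main} to $\psi(N)$.
\end{proof}

The difficulty in Theorem \ref{main} is to show that moving a neighborhood of a point off a Lagrangian through that point costs a positive amount of energy. In \cite{U2} this is quoted from \cite[Corollary 4.10]{U1}, a theorem about compact Lagrangians in geometrically bounded manifolds that rests on pseudoholomorphic curves; see also \cite{Oh}. The argument of \cite{HLS} uses energy-capacity inequalities for Lagrangian spectral invariants, one of them due to Lisi and Rieser (see \cite[Lemma 7]{HLS} and \cite{LR}). Viterbo \cite{V} proved the analogue of Theorem \ref{main} for the spectral norm, which implies the forward implication here, and Guillermou and Viterbo \cite{GV} obtained a corresponding rigidity statement for singular supports of sheaves. The account of Viterbo's work in \cite{BM} is finite-dimensional, and in that respect closest to ours. It builds on the existence and uniqueness theorems for generating functions quadratic at infinity and on the spectral invariants that Lusternik--Schnirelmann theory extracts from them. For the purposes of Theorem \ref{main}, Section \ref{action} replaces all of this machinery.

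We begin with the backward implication. It follows from \cite[Proposition 2.3]{U2}, which we reprove in a condensed form. The idea, taken from there, is to compose a Hamiltonian with a small function that has slope one at zero.

\begin{prop}\label{flow}
Suppose that $p$ is locally rigid with respect to a locally closed set $N$. If $h$ is a smooth function near $p$ that vanishes on $N$, then $\phi_h^t(p)\in N$ for all sufficiently small $|t|$.
\end{prop}

\begin{proof}
Let $W$ be as in Definition \ref{rigid}. After multiplying $h$ by a cutoff function equal to $1$ near $p$, we may assume that it has compact support in $W$. Suppose that $\phi_h^T(p)\notin N$ for some $T$. Since $N\cap W$ is closed in $W$, some compact neighborhood $K\subset W$ of $p$ satisfies $\phi_h^T(K)\cap N=\varnothing$.

For $\ep>0$ let $g=\ep\sin(h/\ep)$. The field $X_g=\cos(h/\ep)X_h$ agrees with $X_h$ on $\{h=0\}$, a set that contains $N\cap W$ and is invariant under the flow of $h$. Hence $\phi_g^{-T}=\phi_h^{-T}$ on $N\cap W$, and so $\phi_{Tg}^1(K)=\phi_g^T(K)$ is also disjoint from $N$. Therefore $e_W(K,N)\leq\|Tg\|\leq2|T|\ep$ for every $\ep>0$, contrary to the choice of $W$.
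\end{proof}

\begin{proof}[Proof of the backward implication of Theorem \ref{main}]
Let $p\in N$ and $v\in(T_pN)^\omega$. The covector $\omega(v,\cdot)$ annihilates $T_pN$, so it equals $dh_p$ for some smooth function $h$ near $p$ that vanishes on $N$. Then $v=X_h(p)$, which lies in $T_pN$ by Proposition \ref{flow}.
\end{proof}

The forward implication rests on the following estimate, proved in Section \ref{action}. Let $B_r\subset\R^n$ be the closed ball of radius $r>0$ about the origin.

\begin{lemma}\label{energy}
If $H$ is a Hamiltonian on $\R^{2n}$ with $\|H\|<r^2$, then $\phi_H^1(B_r\times B_r)$ intersects $\R^n\times\{0\}$.
\end{lemma}

As in \cite{V}, we reduce to this model by the classical local normal form.

\begin{lemma}\label{chart}
Each point $p$ of a coisotropic submanifold $N$ of codimension $c$ is the center of a Darboux chart in which $N=\{y^1=\dots=y^c=0\}$.
\end{lemma}

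\begin{proof}
We use Darboux's theorem in the form given by its classical proof \cite[\S43]{Arn}: any smooth function $f$ with $f(p)=0$ and $df_p\neq0$ is the coordinate $y^1$ of some Darboux chart centered at $p$. If $c=0$, any small Darboux chart will do. If $c>0$, choose $f$ to vanish on $N$. Along $N$ the field $X_f=\partial/\partial x^1$ lies in $(TN)^\omega\subset TN$. So near $p$ the submanifold $N$ is the product of the line $\{y^1=0\}\subset\R^2$ with a submanifold $N_1\subset\R^{2n-2}$ of codimension $c-1$. Since $N$ is coisotropic, so is $N_1$, and we conclude by induction on $c$.
\end{proof}

\begin{proof}[Proof of the forward implication of Theorem \ref{main}]
Given $p\in N$, use Lemma \ref{chart} to identify a neighborhood $W$ of $p$ with an open ball about $0\in\R^{2n}$. Then $N\cap W$ is closed in $W$ and contains $(\R^n\times\{0\})\cap W$. Any compact neighborhood $K\subset W$ of $p$ contains $B_r\times B_r$ for some $r>0$. Let $H$ be a Hamiltonian on $W$ with $\|H\|<r^2$, and extend it by zero to $\R^{2n}$. The set $\phi_H^1(K)$ lies in $W$ and meets $\R^n\times\{0\}$ by Lemma \ref{energy}, so it meets $N$. Thus $e_W(K,N)\geq r^2$.
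\end{proof}

\begin{remark}\label{leaves}
The theorem of \cite{HLS} also says that $\psi$ maps the characteristic leaves of $N$ onto those of $\psi(N)$. Here is a proof, which is a variant of the sketch in \cite[Remark 2.7]{U2}. We assume that $\psi^{-1}$ is symplectic too; this is part of the definition in \cite{HLS}, and is automatic in the setting of \cite{U2} by \cite[Theorem 4]{Are}.

In a ball around $p\in N$ with the coordinates of Lemma \ref{chart}, the Lagrangians
\[
L_1=\{y=0\},\qquad L_2=\{y^1=\dots=y^c=x^{c+1}=\dots=x^n=0\}
\]
lie in $N$, and $L_1\cap L_2$ lies in the leaf through $p$. By Theorem \ref{main} and Proposition \ref{invariance}, the point $\psi(p)$ is locally rigid with respect to each $\psi(L_i)$. So if $h$ vanishes on $\psi(N)$ near $\psi(p)$, Proposition \ref{flow} gives $\phi_h^t(\psi(p))\in\psi(L_1\cap L_2)$ for small $|t|$. Since $p$ is arbitrary, along any orbit $\gamma\subset\psi(N)$ of such an $h$ the leaf containing $\psi^{-1}(\gamma(t))$ is locally constant in $t$, hence constant. By Lemma \ref{chart} for $\psi(N)$, any two points of a leaf of $\psi(N)$ are joined by a finite chain of such orbits. Thus $\psi^{-1}$ maps each leaf into a leaf. By symmetry so does $\psi$, and the claim follows.
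\end{remark}

\section{Energy and the discrete action}\label{action}

It remains to prove Lemma \ref{energy}. We use a discretized action functional of the kind introduced by Chaperon \cite{Cha} and by Laudenbach and Sikorav \cite{LS}. Those authors build it from generating functions, so that its critical points are exact orbits. We insert the Hamiltonian itself, which yields only the symplectic Euler scheme (see \cite{HLW}), and we look only for an approximate critical point. This is enough because the conclusion of Lemma \ref{energy} is a closed condition. As a result, no critical value has to be selected or followed through a deformation.

The approximate critical point comes from the next lemma. It is a quantitative finite-dimensional form of Rabinowitz's saddle point theorem \cite{R}, and its proof is the standard deformation argument; compare \cite{GP} and \cite[Chapter 2]{W}. Linking arguments for the action functional on loop space are likewise the basis of the approach to symplectic rigidity in \cite{HZ}.

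\begin{lemma}\label{saddle}
Let $E=V\oplus V'$ be an orthogonal splitting of a finite-dimensional Euclidean space, and let $r>0$. Suppose that $F\co E\to\R$ is smooth, with $F\leq a$ on $V$ and $F\geq b$ on $V'$, where $a-b<r^2$. Then some $w\in E$ satisfies $\operatorname{dist}(w,V)\leq r$ and $|\nabla F(w)|\leq r$.
\end{lemma}

\begin{proof}
The vector field $-\nabla F/\max\{|\nabla F|,r\}$ is locally Lipschitz and has length at most $1$. It therefore has a complete continuous flow $\theta^s$, and $\theta^s$ moves points by at most $|s|$. Let $\pi\co E\to V$ be the orthogonal projection. The map
\[
v\longmapsto\pi\big(v-\theta^r(v)\big)=v-\pi\big(\theta^r(v)\big)
\]
sends the closed ball of radius $r$ in $V$ to itself, so by Brouwer's theorem it has a fixed point $v$. This means that $\theta^r(v)\in V'$.

The arc $\{\theta^s(v)\mid0\leq s\leq r\}$ stays within distance $r$ of $V$. If $|\nabla F|>r$ all along it, then $\frac{d}{ds}F(\theta^s(v))=-|\nabla F|<-r$, whence
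\[
b\leq F(\theta^r(v))\leq F(v)-r^2\leq a-r^2 .
\]
This contradicts the hypothesis, so some point $w$ of the arc is as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
Fix an integer $m\geq1$. For $0\leq k<m$ let $I_k=[\frac km,\frac{k+1}m]$ and $h_k=\int_{I_k}H_t\,dt$. Let $E$ be the space of tuples $w=(x_0,\dots,x_m,y_0,\dots,y_{m-1})$ of vectors in $\R^n$. We set $y_m=0$ and $z_k=(x_k,y_k)$, so that $w$ is a discrete path $z_0,\dots,z_m$ in $\R^{2n}$ ending on $\R^n\times\{0\}$. Define
\[
F(w)=\sum_{k=0}^{m-1}y_k\cdot(x_{k+1}-x_k)\;-\;\sum_{k=0}^{m-1}h_k(x_{k+1},y_k).
\]
Then $\partial_{x_0}F=-y_0$, and for $0\leq k<m$,
\begin{align*}
\partial_{y_k}F&=x_{k+1}-x_k-\partial_yh_k(x_{k+1},y_k),\\
-\partial_{x_{k+1}}F&=y_{k+1}-y_k+\partial_xh_k(x_{k+1},y_k).
\end{align*}
Give $E$ the weighted Euclidean norm
\[
|w|_E^2=|x_0|^2+m^{-4}\sum_{k=0}^{m-1}\big(|x_{k+1}|^2+|y_k|^2\big).
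\]
By the formulas above, the gradient of $F$ for this metric satisfies
\begin{equation}\label{gradient}
|\nabla F(w)|_E^2=|y_0|^2+m^4\sum_{k=0}^{m-1}\big|z_{k+1}-z_k-X_{h_k}(x_{k+1},y_k)\big|^2 .
\end{equation}

The subspaces $V=\{\text{all }x_k=0\}$ and $V'=\{\text{all }y_k=0\}$ are orthogonal complements, and the first sum in $F$ vanishes on both. So on both of them $F$ takes values between $b=-\int_0^1\max H_t\,dt$ and $a=-\int_0^1\min H_t\,dt$. Since $a-b=\|H\|<r^2$, Lemma \ref{saddle} applies. The point $w$ that it provides has $|x_0|\leq\operatorname{dist}(w,V)\leq r$, and together with \eqref{gradient} this gives
\begin{equation}\label{euler}
z_0\in B_r\times B_r,\qquad
\big|z_{k+1}-z_k-X_{h_k}(x_{k+1},y_k)\big|\leq\frac r{m^2}\quad(0\leq k<m).
\end{equation}

What is left is the usual error estimate for Euler's method. Put $\gamma(t)=\phi_H^t(z_0)$ and $d_k=|z_k-\gamma(\frac km)|$. Choose $C$ so that every $X_{H_t}$ is $C$-Lipschitz and bounded by $C$. Since $X_{h_k}=\int_{I_k}X_{H_t}\,dt$, it follows from \eqref{euler} that $|z_{k+1}-z_k|\leq(C+r)/m$, and hence that
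\[
|(x_{k+1},y_k)-\gamma(t)|\leq d_k+\frac{2C+r}m\qquad\text{for }t\in I_k .
\]
Using \eqref{euler} again,
\begin{align*}
d_{k+1}&\leq d_k+\frac r{m^2}+\int_{I_k}\big|X_{H_t}(x_{k+1},y_k)-X_{H_t}(\gamma(t))\big|\,dt\\
&\leq\Big(1+\frac Cm\Big)d_k+\frac{C'}{m^2},
\end{align*}
where $C'=r+C(2C+r)$ does not depend on $m$. As $d_0=0$, we obtain $d_m\leq C'e^C/m$.

Now $z_m\in\R^n\times\{0\}$ and $\gamma(1)\in\phi_H^1(B_r\times B_r)$. So the distance between the compact set $\phi_H^1(B_r\times B_r)$ and the closed set $\R^n\times\{0\}$ is at most $C'e^C/m$ for every $m$, and the two sets intersect.
\end{proof}

This completes the proofs of Theorem \ref{main} and Corollary \ref{hls}.

\begin{remark}
Lemma \ref{energy} is an energy-capacity inequality of a known type (compare \cite[Lemma 7]{HLS}). We claim novelty only for its proof, and have not tried to optimize the constant. The argument uses the linear structure of $\R^{2n}$, and does not reprove the global statement \cite[Corollary 4.10]{U1}. That statement is not needed for Theorem \ref{main}, since Definition \ref{rigid} allows all Hamiltonians to be confined to one Darboux chart.
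\end{remark}

\end{document}
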